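\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Additive Selections]{Additive Selections of Convex Sets and Random Utilitarianism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Minkowski additive selection picks a point from every compact convex subset of $\R^n$, so that the choice from a sum is the sum of the choices. The standard examples, such as the Steiner point, average the maximizers of a random linear function. We determine all continuous additive selections. For $n\ge3$ each is such an average, under a unique distribution. For $n=2$ there is a further infinite-dimensional family, which we describe exactly. For $n\ge 3$ the representation holds on polytopes and smooth bodies with no continuity assumption, up to the breaking of ties. Thus, with three or more agents, indifference to the timing of a social decision implies \textit{random utilitarianism}, without any Pareto axiom.
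\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Should a collective decision depend on whether it is taken before or after uncertainty is resolved? Should it depend on whether two unrelated issues are decided together or apart? When the options form a convex set of utility vectors, answering no to either question leads to the same conditions on the decision rule $s$:
\[
s(K)\in K,\qquad s(K+L)=s(K)+s(L).
\]
Such a rule is called a (Minkowski) \textit{additive selection}. \citet{myerson} showed that an efficient rule of this kind is utilitarian. In convex geometry the best-known example is the Steiner point.

There is a simple way to produce additive selections: draw a vector $u$ at random, maximize $u\cdot x$ over $K$, and take the expected maximizer. The converse problem is to describe all additive selections, and in particular to decide whether the continuous ones all arise in this way. Answers are known for selections that commute with rotations \citep{shephard,schneider71} and for selections that always pick an extreme point \citep{zivaljevic}. The Lipschitz selections were studied by \citet{prz85,prz98}. To our knowledge, however, neither they nor the continuous selections have been determined in any dimension $n\ge2$.

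This paper has two aims. The first is to solve this problem for continuous selections. \emph{In dimension at least three, every continuous additive selection is the expected maximizer of a random linear function} (Theorem~\ref{thm:cont}). The plane is exceptional. There a selection is described by a probability measure and an auxiliary function, linked by one explicit inequality (Theorem~\ref{thm:plane}).

The second aim is to find out what remains without continuity. This matters because the utilitarian rules themselves are discontinuous. For $n\ge3$, we show that every additive selection determines a unique distribution of linear objectives, and that this distribution represents it on all polytopes and all smooth bodies (Theorem~\ref{thm:general}). On polytopes, the planar exceptions survive only as ways of breaking ties. We make no claim about a discontinuous selection on bodies that are neither smooth nor polytopes.

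Section~\ref{sec:motivation} introduces the problem through three rules, and Section~\ref{sec:model} fixes notation. Section~\ref{sec:three} states the results for $n\ge3$ and their consequences for social and stochastic choice. Section~\ref{sec:two} treats the plane. Section~\ref{sec:lit} discusses earlier work. Proofs are in the appendices.

\section{Motivating application: the timing of a social decision}\label{sec:motivation}

A society of $n$ agents will face the set $K$ of utility vectors with probability $\lambda$, and the set $L$ otherwise. If it waits before deciding, the expected utilities are $\lambda s(K)+(1-\lambda)s(L)$. If it commits to a contingent plan now, it chooses from $\lambda K+(1-\lambda)L$. No agent cares about the timing exactly when
\begin{equation}\label{eq:timing}
s(\lambda K+(1-\lambda)L)=\lambda s(K)+(1-\lambda)s(L).
\end{equation}
For a rule with $s(K)\in K$ this is equivalent to additivity. Three rules satisfy \eqref{eq:timing}.
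\begin{enumerate}
\item \textbf{\textit{Utilitarianism.}} Maximize a fixed weighted sum of utilities, and break ties by further weighted sums.
\item \textbf{\textit{Random utilitarianism.}} Draw the weights from a fixed distribution, and then maximize.
\item \textbf{\textit{The midrange rule.}} Give each agent the midpoint of her best and worst feasible utilities. This is the center of the smallest coordinate box that contains $K$.
\end{enumerate}
The third rule is familiar from the study of Lipschitz selections; see \citet{py}. It shows that the number of agents matters.

\begin{proposition}\label{prop:mid}
For $n=2$ the midrange rule is a continuous additive selection, and it is not a mixture of utilitarian rules, even if negative weights are allowed. For $n\ge3$ it is not a selection.
\end{proposition}

So two agents can avoid timing effects without any randomization over social objectives. With three agents this particular rule is infeasible. The question is whether some other rule can take its place.

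\section{General model}\label{sec:model}

\paragraph{Menus.} A \textit{menu} is a nonempty compact convex subset of $\R^n$. The set $\K$ of menus carries the Hausdorff metric. Write $\Sp$ for the unit sphere and $\sigma$ for its surface measure. For $K\in\K$ let
\[
h_K(u)=\max_{x\in K}u\cdot x,\qquad F(K,u)=\{x\in K:u\cdot x=h_K(u)\}.
\]
The directional derivative of $h_K$ is $h_K'(u;v)=\max\{v\cdot x:x\in F(K,u)\}$. If $F(K,u)$ is a single point, that point is $\nabla h_K(u)$. We call $K$ \textit{smooth} if $h_K$ is $C^\infty$ off the origin. For a vertex $x$ of a polytope $P$, let $N(P,x)=\{u\in\Sp:x\in F(P,u)\}$. We refer to \citet{schneider} for standard facts on convex bodies.

\paragraph{Rules.} An \textit{additive selection} is a map $s:\K\to\R^n$ with $s(K)\in K$ and $s(K+L)=s(K)+s(L)$ for all $K,L$. An additive selection on a subspace extends to menus parallel to that subspace by $s(K+x)=s(K)+x$.

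A \textit{lexicographic rule} maximizes $u_1\cdot x,\dots,u_n\cdot x$ in turn, for a fixed orthonormal basis. A \textit{planar rule} maximizes only $u_1\cdot x,\dots,u_{n-2}\cdot x$ in turn, and then applies a fixed additive selection of the plane $\{u_1,\dots,u_{n-2}\}^\perp$ to what is left. Both are additive selections, because $F(K+L,u)=F(K,u)+F(L,u)$. A \textit{mixture} of rules is a finite convex combination.

\paragraph{Random weights.} All measures are Borel. A probability measure $\mu$ on $\Sp$ is \textit{tie-free} if, for each $K\in\K$, the set $F(K,u)$ is a single point for $\mu$-almost every $u$. Every absolutely continuous $\mu$ is tie-free. A tie-free measure defines the \textit{random utilitarian rule}, or generalized Steiner point,
\[
s_\mu(K)=\int_\Sp\nabla h_K\dd\mu .
\]

\section{Three or more agents}\label{sec:three}

\subsection{Continuous rules}

\begin{theorem}\label{thm:cont}
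Let $n\ge3$ and $s:\K\to\R^n$. These conditions are equivalent:
\begin{enumerate}
\item $s$ is a continuous additive selection.
\item $s=s_\mu$ for a tie-free probability measure $\mu$.
\item $s$ is continuous, and on each finite list of menus it agrees with some mixture of lexicographic rules.
\end{enumerate}
The measure $\mu$ is unique. The rule $s_\mu$ is Lipschitz if and only if $\mu$ has a density of bounded variation with respect to $\sigma$.
\end{theorem}

Appendix~\ref{app:cont} contains the proof, which runs as follows. After averaging over small rotations, the rule takes the form $\int h_K\,w\dd\sigma$ for a smooth vector field $w$. A menu lying in a hyperplane must receive a point of that hyperplane. This forces the integral of $w$ along every line that misses the origin to vanish. When $n\ge3$, such lines fill whole planes that miss the origin, and it follows that $w=-\nabla p$ for some function $p$. Finally, the integral of $p$ over a simplicial cone is a barycentric coordinate of the point chosen from a simplex. Hence $p$ is a probability density.

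\subsection{Dropping continuity}

\begin{theorem}\label{thm:general}
Let $n\ge3$, and let $s$ be any additive selection.
\begin{enumerate}
\item There is a unique probability measure $\mu$ on $\Sp$ such that $s(K)=\int\nabla h_K\dd\mu$ for every smooth $K$. Every probability measure arises from some $s$.
\item For every polytope $P$, we have $s(P)=\int\xi\dd\mu$ for a Borel map $\xi$ with $\xi(u)\in F(P,u)$ for all $u$.
\item On each finite list of polytopes, $s$ agrees with a mixture of planar rules. Conversely, every function on polytopes with this property extends to an additive selection.
\end{enumerate}
\end{theorem}

In (3), ``planar'' cannot be replaced by ``lexicographic'', since the midrange rule may be used to break ties.

Parts (2) and (3) cannot be obtained from (1) by approximation. Instead, in Appendix~\ref{app:general}, we write $s(K)$ as the total mass of a vector measure on $\Sp$ that records the contribution of each direction. We bound the excess contribution of a set of directions by the $\mu$-mass of the shadow that the set casts along a vector $v$. When $n\ge3$, there is enough freedom in $v$ to make the relevant shadows negligible.

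\subsection{Social and stochastic choice}

\begin{corollary}\label{cor}
Let $n\ge3$, let $s$ be an additive selection, and let $\mu$ be its measure.
\begin{enumerate}
\item If $s([0,e_i])=e_i$ for each coordinate vector $e_i$, then $\mu$ is carried by the nonnegative orthant.
\item If $s$ is continuous on triangles, then $\mu$ vanishes on every hyperplane through the origin, and $s(P)=\sum_x\mu(N(P,x))\,x$ for every polytope $P$, the sum being over its vertices.
\item If $s$ commutes with rotations, then $s$ is the Steiner point on all polytopes and smooth menus.
\end{enumerate}
\end{corollary}

By (1), unanimity in choices between two outcomes is enough to make the random welfare weights nonnegative.

Part (2) concerns random expected utility. Regard $s(K)$ as the average lottery that a population chooses from a convex menu of lotteries over $n+1\ge4$ prizes.\footnote{A selection that satisfies \eqref{eq:timing} on the menus inside a simplex extends to $\K$. Put the origin in the interior of the simplex and set $s(K)=s(\ep K)/\ep$ for small $\ep>0$.} \citet{gp} characterize random expected utility using the whole distribution of choices. Here only the average is observed, on all convex menus. Linearity of the average, with continuity on triangles, already implies that on finite menus it is the average of a random expected utility. By Proposition~\ref{prop:mid}, this fails with three prizes.

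\section{Two agents}\label{sec:two}

Let $e(\theta)=(\cos\theta,\sin\theta)$, and write $h(\theta)$ for $h_K(e(\theta))$. We view a measure $\mu$ on the circle as a $2\pi$-periodic measure on $\R$, and let $m$ be a distribution function for it. For a function $q$ and $\alpha<\beta<\alpha+\pi$, put
\[
E_q(\alpha,\beta)=\frac{q'(\alpha)+q'(\beta)}2-\bigl(q(\beta)-q(\alpha)\bigr)\cot(\beta-\alpha).
\]

\begin{definition}
A pair $(\mu,q)$ is \textit{admissible} if $\mu$ is a probability measure on the circle, $q$ is Lipschitz and $\pi$-periodic, and for each $\delta\in(0,\pi)$,
\[
|E_q(\alpha,\alpha+\delta)|\le\mu([\alpha,\alpha+\delta])\quad\text{for almost every }\alpha .
\]
\end{definition}

\begin{theorem}\label{thm:plane}
Let $n=2$. A function $s$ on smooth menus extends to an additive selection if and only if
\begin{equation}\label{eq:plane}
s(K)=\int\nabla h_K\dd\mu+\int_0^{2\pi}\bigl(q\,e+\tfrac12q'e'\bigr)(h+h'')\dd\theta
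\end{equation}
for an admissible pair $(\mu,q)$. Here $\mu$ is unique, and $q$ is unique modulo the span of $1,\cos2\theta,\sin2\theta$. The extension can be chosen continuous if and only if $q'-2m$ agrees almost everywhere with a continuous function.
\end{theorem}

The proof is in Appendix~\ref{app:plane}. Smooth menus are dense, so the theorem lists all continuous additive selections of the plane. The random utilitarian rules are those for which one can take $q=0$. The midrange rule has $q=|\sin2\theta|/8$, with mass $1/4$ at each of $\pm e_1,\pm e_2$. If $\mu$ is uniform, a small multiple of any smooth $\pi$-periodic $q$ is admissible. The exceptions therefore form an infinite-dimensional family.

\section{Literature}\label{sec:lit}

\citet{shephard} and \citet{schneider71} characterize the Steiner point by additivity, continuity and equivariance under rigid motions, and \citet{pos} weakens the continuity assumption. These results do not assume $s(K)\in K$. Ours assume it and drop the symmetry. Generalized Steiner points with smooth densities were introduced as Lipschitz selections by \citet{dentcheva}; see also \citet{bf}. It is thus known that averaging maximizers produces additive selections. Our contribution is the converse.

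The closest work is on additive selections as a class. \citet{zivaljevic} characterizes, in terms of lexicographic orders, those that always pick an extreme point. \citet{prz85,prz98} and \citet{py} study the Lipschitz ones and bound their Lipschitz constants. \citet{vitale} shows that the Steiner point has no continuous extension to infinite-dimensional Hilbert space.

In social choice, \citet{myerson} derives utilitarianism from \eqref{eq:timing} and weak Pareto efficiency, for comprehensive sets. Additive rules with transfers, which need not choose inside the menu, are studied by \citet{green}. \citet{cj} use the Steiner point in coalitional bargaining. In value theory, linear solutions are often represented as averages of marginal contributions \citep{weber,edhan}. Those results assume a positivity axiom for all monotone games in a linear space, whereas we assume only that the chosen point is feasible.

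Our proofs borrow three ideas. Reading the probability of a cone from a menu that has it as a normal cone is the method of \citet{gp}. That an integrable planar vector field with vanishing line integrals has no curl is classical in tomography \citep{shar}. The smoothing in Lemma~\ref{lem:smooth} is a shifted form of the regularization in \citet[Section 3.4]{schneider}. The role of dimension three recalls the theorem of \citet{gleason}, which we do not use.

\appendix

\section{Proof of Theorem~\ref{thm:cont}}\label{app:cont}

\subsection{Preliminary definitions and notation}

A function on $\R^n\setminus\{0\}$ has \textit{degree} $k$ if it is positively homogeneous of degree $k$. We call it smooth if it is $C^\infty$ there. Support functions are exactly the convex functions of degree one.

Let $s$ be an additive selection. The map $\lambda\mapsto s(\lambda K)$ is additive and bounded on $[0,1]$, so $s(\lambda K)=\lambda s(K)$ for $\lambda\ge0$. Hence $T(h_K-h_L)=s(K)-s(L)$ defines a linear map on the space $\D$ of differences of support functions. The condition $s(K)\in K$ says that
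\begin{equation}\label{eq:sel}
v\cdot T(h)\le h(v)\quad\text{for all $v$ and all convex $h$ of degree one.}
\end{equation}
If $f$ is smooth of degree one, then $f+c\|f\|_{C^2(\Sp)}|u|$ is convex for a constant $c=c(n)$. So $f\in\D$ and $|T(f)|\le c'\|f\|_{C^2(\Sp)}$. In other words, $T$ restricts to a vector-valued distribution on $\Sp$.

We also note that the additive selections form a closed, hence compact, subset of the product $\prod_{K\in\K}K$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:smooth}
For $K\in\K$ and $v\in\Sp$ there are smooth menus $K_\ep\to K$ such that $v\cdot\nabla h_{K_\ep}(u)\to h_K'(u;v)$ for every $u\in\Sp$ as $\ep\to0$.
\end{lemma}

\begin{proof}
Let $C=\max_{x\in K}|x|$ and $0<\ep<1$. Let $k_\ep$ be a smooth probability density supported in the ball with center $\ep v$ and radius $\ep^2$. Put
\[
h_\ep(u)=\int h_K(u+|u|z)\,k_\ep(z)\dd z+2C\ep|u|.
\]
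For $|z|\le2\ep$, the function $h_K(u+|u|z)+2C\ep|u|$ is the maximum over $x\in K$ of the convex functions $x\cdot u+(x\cdot z+2C\ep)|u|$. So $h_\ep$ is the support function of a menu $K_\ep$, and $K_\ep\to K$. The substitution $z'=z+u/|u|$ shows that $h_\ep$ is smooth. On $\Sp$,
\[
\nabla h_\ep(u)=\int\nabla h_K(u+z)\,k_\ep(z)\dd z+O(\ep).
\]
Take $x\in F(K,u+z)$ and $x'\in F(K,u)$, with $z$ in the support of $k_\ep$. Then $z\cdot(x-x')\ge0$, so $v\cdot x\ge h_K'(u;v)-2C\ep$. Also, every limit point of such $x$ as $\ep\to0$ lies in $F(K,u)$. Hence $v\cdot x\to h_K'(u;v)$ uniformly in $z$.
\end{proof}

For a smooth probability density $\phi$ on $SO(n)$ and a smooth $f$ of degree one, define
\[
T_\phi(f)=\int O^{-1}T(f\circ O^{-1})\,\phi(O)\dd O .
\]
Since $O\mapsto f\circ O^{-1}$ is continuous in $C^2(\Sp)$, we have $T_\phi(f)\to T(f)$ as $\phi$ concentrates at the identity.

\begin{lemma}\label{lem:avg}
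There is a smooth $w:\Sp\to\R^n$ with $T_\phi(f)=\int fw\dd\sigma$, and $\int h_K\,w\dd\sigma\in K$ for every $K\in\K$.
\end{lemma}

\begin{proof}
For a smooth function $a$ on $SO(n)$, integration over the fibers of $O\mapsto O^{-1}z$ gives $\int a(O)f(O^{-1}z)\dd O=\int k(z,u)f(u)\dd\sigma(u)$, with a smooth kernel $k$. Applying a distribution to $k(\cdot,u)$ gives a smooth function of $u$. Taking for $a$ the entries of $\phi(O)O^{-1}$ yields $w$. If $K$ is smooth, $T_\phi(h_K)$ is an average of the points $O^{-1}s(OK)\in K$. The general case follows because smooth menus are dense.
\end{proof}

\subsection{A curl argument}

\begin{lemma}\label{lem:mu}
If $n\ge3$, there is a unique probability measure $\mu$ on $\Sp$ with $T(f)=\int\nabla f\dd\mu$ for all smooth $f$ of degree one.
\end{lemma}

\begin{proof}
Fix $\phi$, and extend the field $w$ of Lemma~\ref{lem:avg} with degree $-n-1$.

\textit{Step 1: line integrals.} Fix $v\in\Sp$. Let $g$ be smooth of degree one on $v^\perp$, and extend it to be constant along $v$. Then $g$ is a difference of support functions of menus inside $v^\perp$, so $\int g\,(v\cdot w)\dd\sigma=0$ by Lemma~\ref{lem:avg}. Write $u=(y+tv)/\sqrt{1+t^2}$ with $y\in\Sp\cap v^\perp$. Then $\mathrm{d}\sigma=(1+t^2)^{-n/2}\dd t\dd y$, and so
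\[
0=\int_{\Sp\cap v^\perp}g(y)\int_\R v\cdot w(y+tv)\dd t\dd y .
\]
As $g$ is arbitrary, the inner integral vanishes. By homogeneity, the line integral of $w$ vanishes on every line that misses the origin.

\textit{Step 2: $w$ is a gradient.} Take an affine two-dimensional plane that misses the origin, with orthonormal coordinates. The tangential part $V=(V_1,V_2)$ of $w$ is smooth and integrable on it. Integrating first along the lines perpendicular to $\omega\in\R^2\setminus\{0\}$ shows that the Fourier transform satisfies $\omega_1\widehat V_2(\omega)-\omega_2\widehat V_1(\omega)=0$. Hence $\partial_1V_2=\partial_2V_1$.

It follows that $a\cdot Dw(u)b=b\cdot Dw(u)a$ whenever $u,a,b$ are linearly independent. Since $n\ge3$, such triples are dense, so $Dw(u)$ is symmetric. Euler's identity now gives $\nabla(u\cdot w)=w+Dw(u)u=-nw$. Thus $w=-\nabla p$, where $p=(u\cdot w)/n$ has degree $-n$.

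\textit{Step 3: $p$ is a density.} If $G$ is locally Lipschitz of degree $1-n$, the divergence theorem on an annulus gives $\int_\Sp\nabla G\dd\sigma=0$. Taking $G=h_Kp$, we obtain
\[
\int h_K\,w\dd\sigma=\int\nabla h_K\,p\dd\sigma .
\]
Singletons give $\int p\dd\sigma=1$. For an $n$-simplex $P$, the right side is $\sum_x\bigl(\int_{N(P,x)}p\dd\sigma\bigr)x$. The coefficients sum to one, so they are the barycentric coordinates of a point of $P$, and are nonnegative. Every full-dimensional simplicial cone $\{u:u\cdot a_i\le0,\ 1\le i\le n\}$ is the normal cone of $\conv\{0,a_1,\dots,a_n\}$ at $0$. Shrinking the cone to a ray shows that $p\ge0$.

\textit{Step 4: the limit.} We have shown that $T_\phi(f)=\int\nabla f\dd\mu_\phi$ for a probability measure $\mu_\phi$. Let $\phi$ concentrate at the identity, and let $\mu$ be a weak limit point. For uniqueness, note that every smooth $\chi$ of degree zero satisfies $\sum_ie_i\cdot T(u_i\chi)=n\int\chi\dd\mu$.
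\end{proof}

\subsection{From smooth menus to all menus}

$(1)\Rightarrow(2)$. Lemmas~\ref{lem:smooth} and~\ref{lem:mu}, continuity and bounded convergence give $v\cdot s(K)=\int h_K'(u;v)\dd\mu(u)$ for all $K$ and $v$. Adding the identities for $v=e_i$ and $v=-e_i$ shows that $F(K,u)$ has zero width in direction $e_i$ for $\mu$-almost every $u$. So $\mu$ is tie-free and $s=s_\mu$. Uniqueness is part of Lemma~\ref{lem:mu}.

$(2)\Rightarrow(3)$. Let $K_j\to K$. For $\mu$-almost every $u$, all these menus have unique maximizers, and the maximizers converge. So $s_\mu$ is continuous. Given $K_1,\dots,K_k$, the vector $(s_\mu(K_i))_i$ is the mean of $(\nabla h_{K_i}(u))_i$ over the set of $u$ where all $k$ gradients exist. The mean of a bounded random vector is a finite convex combination of its values. Each value is produced by a lexicographic rule with $u_1=u$.

$(3)\Rightarrow(1)$. Apply (3) to the list $K,L,K+L$.

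Finally, by density, $s_\mu$ is Lipschitz if and only if $|\int\nabla f\dd\mu|\le C\max_\Sp|f|$ for some $C$ and all smooth $f$ of degree one. On $\Sp$ we have $\partial_if=u_if+X_if$, where $X_i$ is the tangential part of the constant field $e_i$. The fields $X_i$ span every tangent space. So the condition says that the first distributional derivatives of $\mu$ are finite measures. This holds exactly when $\mu$ has a density of bounded variation. \qed

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

Let $\mu$ be given by Lemma~\ref{lem:mu}, which proves the first sentence of (1). For the second, approximate any probability measure weakly by absolutely continuous measures $\mu_j$, and take a cluster point of the selections $s_{\mu_j}$. It remains to prove (2) and (3).

\subsection{Localizing the rule}

Let $h=h_K$, and let $\chi\ge0$ be smooth of degree zero. Off the origin, in the sense of distributions,
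\[
D^2(\chi h)=\chi D^2h+\Gamma,\qquad \Gamma=\nabla\chi\otimes\nabla h+\nabla h\otimes\nabla\chi+hD^2\chi .
\]
The symmetric matrix $\Gamma(u)$ has degree $-1$, is bounded on $\Sp$, and annihilates $u$. Hence $\chi h+C|u|$ is convex for large $C$, and $\chi h\in\D$. By linearity this holds for $\chi$ of any sign. Define
\[
R_K(\chi)=T(\chi h_K)-\int h_K\nabla\chi\dd\mu .
\]
Then $R_K$ is additive and positively homogeneous in $K$, and $R_K(1)=s(K)$. Lemma~\ref{lem:mu} gives $R_{\{x\}}(\chi)=x\int\chi\dd\mu$. Also, $R$ is \textit{local}: $R_K(\chi)$ depends only on the values of $h_K$ on the support of $\chi$.

\subsection{An inequality along rays}

Call $v\ne0$ \textit{good} if $\mu$ has no atom at either of $\pm v/|v|$. In this subsection $v$ is a good unit vector, and we write $u=y+rv$ with $y\perp v$.

\begin{lemma}\label{lem:corr}
Let $\psi$ be smooth of degree $-1$ and vanish near $\pm v$, and let $\ep>0$. There is a smooth $g$ of degree one, vanishing near $v$, with $\partial_v^2g\ge\psi$ and
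\[
-\int\partial_vg\dd\mu\le\int\!\!\int_0^\infty\psi(u+tv)\dd t\dd\mu(u)+2\ep .
\]
\end{lemma}

\begin{proof}
For $y\ne0$, let $A_0(y)=\int_\R\psi(y+tv)\dd t$ and $A_1(y)=\int_\R t\,\psi(y+tv)\dd t$. These are smooth, of degrees zero and one. Choose a constant $c$ such that $a(y)=c-A_0(y)\ge1$. Fix a smooth convex $\zeta:\R\to\R$ with $\zeta(t)=0$ for $t\le-1$ and $\zeta(t)=t$ for $t\ge1$. For $J>0$, let $g=g_0+g_1+g_2$, where
\begin{gather*}
g_0=\int_r^\infty(t-r)\,\psi(y+tv)\dd t,\\
g_1=|y|\,\zeta\Bigl(\frac{-ra(y)-A_1(y)}{|y|}-J\Bigr),\qquad
g_2=|y|\,\zeta\Bigl(J-\frac{\ep r}{|y|}\Bigr).
\end{gather*}
Each term has degree one, is smooth where $y\ne0$, and vanishes near $v$. Near $-v$ the three terms equal $A_1-rA_0$, $-ra-A_1-J|y|$ and $J|y|-\ep r$. Their sum is the linear function $-(c+\ep)r$. So $g$ extends to a smooth function of degree one.

We have $\partial_v^2g_0=\psi$, and $g_1,g_2$ are convex in $r$. So $\partial_v^2g\ge\psi$. Next, $-\partial_vg_0(u)=\int_0^\infty\psi(u+tv)\dd t$ and $0\le-\partial_vg_2\le\ep$. Finally, $0\le-\partial_vg_1\le\max a$, and on $\Sp$ this derivative vanishes outside a neighborhood of $-v$ that shrinks to $\{-v\}$ as $J\to\infty$. Since $v$ is good, $-\int\partial_vg_1\dd\mu\le\ep$ for large $J$.
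\end{proof}

For $u\notin\R v$, let $\lambda_u$ be the second derivative of the convex function $t\mapsto h_K(u+tv)$. It is a nonnegative measure of mass at most $h_K(v)+h_K(-v)$. It depends measurably on $u$, because its distribution function is $t\mapsto h_K'(u+tv;v)$.

\begin{lemma}\label{lem:ray}
If $\chi\ge0$ is smooth of degree zero and vanishes near $\pm v$, then
\begin{equation}\label{eq:ray}
v\cdot R_K(\chi)\le\int\Bigl[\chi(u)\,h_K'(u;v)+\int_{(0,\infty)}\chi(u+tv)\dd\lambda_u(t)\Bigr]\dd\mu(u).
\end{equation}
Moreover, $R_K$ is given by a finite $\R^n$-valued measure on $\Sp$.
\end{lemma}

\begin{proof}
Write $h=h_K$, and put
\[
b(u)=\max_{x\in F(K,u)}\bigl(-2(v\cdot x)\,\partial_v\chi(u)-h(u)\,\partial_v^2\chi(u)\bigr).
\]
This function is upper semicontinuous, has degree $-1$, and vanishes near $\pm v$. It equals $-v\cdot\Gamma v$ wherever $h$ is differentiable. Choose smooth functions $\psi_j\ge b$ of degree $-1$ that converge pointwise to $b$, are uniformly bounded on $\Sp$, and vanish on a fixed neighborhood of $\pm v$. Let $g$ be given by Lemma~\ref{lem:corr} for $\psi_j$ and $\ep$.

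We claim that
\[
\Phi=\chi h+g+\ep|u|+M|y|
\]
is convex for large $M$. Let $H=\Gamma+D^2g$. Almost everywhere on $\Sp$ we have $Hu=0$, $v\cdot Hv\ge0$ and $\|H\|\le C$, for some constant $C$. Fix such a point $u\ne\pm v$. Let $\bar v$ be a unit vector in the span of $u$ and $v$ that is orthogonal to $u$. Then $\bar v\cdot H\bar v\ge0$. Modulo $u$, any vector can be written $\alpha\bar v+z$ with $z\perp u,v$. On this vector, the quadratic form of $H+\ep D^2|u|+MD^2|y|$ is at least
\[
-2C|\alpha||z|-C|z|^2+\ep\alpha^2+M|z|^2 .
\]
This is nonnegative if $M\ge C+C^2/\ep$. Since also $\chi D^2h\ge0$, the function $\Phi$ is locally convex off the line $\R v$. It is continuous, and for $n\ge3$ every line is a limit of lines that miss $\R v$. This proves the claim.

Now apply \eqref{eq:sel} to $\Phi$. We have $\Phi(v)=\ep$ and $v\cdot T(|u|)\ge-1$. Also $v\cdot T(|y|)=0$, because $|y|$ is the support function of a menu inside $v^\perp$. With Lemmas~\ref{lem:mu} and~\ref{lem:corr} this gives
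\[
v\cdot T(\chi h)\le-\int\partial_vg\dd\mu+2\ep\le\int\!\!\int_0^\infty\psi_j(u+tv)\dd t\dd\mu(u)+4\ep .
\]
Let $\ep\to0$ and then $j\to\infty$. On each line, $\psi_j$ is $O(1/|y|)$ and is supported in an interval of length $O(|y|)$, uniformly in $j$. So dominated convergence gives
\[
v\cdot T(\chi h)\le\int\!\!\int_0^\infty b(u+tv)\dd t\dd\mu(u).
\]
The function $t\mapsto(\chi h)(u+tv)$ vanishes for large $t$. Its second derivative is the measure $\chi(u+tv)\dd\lambda_u(t)-b(u+tv)\dd t$, because $v\cdot x$ is constant on $F(K,u+tv)$ for all but countably many $t$. Integrating over $(0,\infty)$,
\[
\int_0^\infty b(u+tv)\dd t=\chi(u)h'(u;v)+h(u)\partial_v\chi(u)+\int_{(0,\infty)}\chi(u+tv)\dd\lambda_u(t).
\]
Subtracting $\int h\,\partial_v\chi\dd\mu$ proves \eqref{eq:ray}.

Applied to $v$ and $-v$, inequality \eqref{eq:ray} gives $|v\cdot R_K(\chi)|\le C_K\max\chi$. Take a finite smooth partition of unity $(\rho_i)$ on $\Sp$ with small supports. For each $i$ there is a basis of good vectors $v$ such that $\rho_i$ vanishes near $\pm v$. For an arbitrary smooth $\chi$, write $\rho_i\chi=\rho_i(\chi+\max|\chi|)-\rho_i\max|\chi|$. It follows that $|R_K(\chi)|\le C'_K\max|\chi|$, and the Riesz representation theorem applies.
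\end{proof}

\subsection{Sets of tied weights}

\begin{lemma}\label{lem:ties}
Let $W$ be a nonzero subspace of $\R^n$, let $A\subseteq W\cap\Sp$ be Borel, and let $K$ be a menu parallel to $W^\perp$. Then $R_K(A)\in\mu(A)K$.
\end{lemma}

\begin{proof}
Since $R_{\{x\}}=x\mu$, we may assume that $K\subseteq W^\perp$ and that $K$ is not a point. Let $v\notin W$ be good. Define the shadow
\[
A_v=\{u\in\Sp:u+tv\text{ is a positive multiple of a point of $A$, for some }t>0\}.
\]
This is a Borel subset of $(W+\R v)\setminus W$. Inequality \eqref{eq:ray} compares two finite signed measures on $\Sp\setminus\R v$, so it holds with the indicator of $A$ in place of $\chi$. For $u\in W$ we have $h_K'(u;v)=h_K(v)$. Therefore
\begin{equation}\label{eq:shadow}
v\cdot R_K(A)\le\mu(A)\,h_K(v)+\bigl(h_K(v)+h_K(-v)\bigr)\mu(A_v).
\end{equation}
By homogeneity, $v$ need not be a unit vector here.

\textit{Case 1: $W$ has codimension at least two.} Any two of the sets $(W+\R v)\setminus W$ are equal or disjoint, so only countably many have positive measure. Each lies in a proper subspace. Hence Lebesgue-almost every $v$ is good and has $\mu(A_v)=0$. By continuity, $v\cdot R_K(A)\le\mu(A)h_K(v)$ for all $v$, as required.

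\textit{Case 2: $W$ is a hyperplane.} After translating and scaling, $K=[0,a]$ for a unit normal $a$ of $W$. By splitting $A$, we may assume that it has small diameter. Since $\dim W\ge2$, the set $U$ of $z\in W\cap\Sp$ with $\pm z\notin\overline A$ is then nonempty. It is also relatively open and symmetric.

Fix $z\in U$ and let $v=z+\eta a$ with $\eta\ne0$. This vector is good for all but countably many $\eta$. If $u\in A_v$, then $u\cdot a\ne0$, and the only possible value of $t$ is $-(u\cdot a)/\eta$. For fixed $u$, this tends to infinity as $\eta\to0$, and the direction of $u+tv$ tends to $z\notin\overline A$. So each $u$ lies outside $A_v$ for all small $\eta$, and $\mu(A_v)\to0$. Thus \eqref{eq:shadow} reads
\[
(z+\eta a)\cdot R_K(A)\le\mu(A)\max\{\eta,0\}+o(|\eta|).
\]
Letting $\eta\to0$ gives $z\cdot R_K(A)\le0$ for all $z\in U$. Since $U$ is symmetric and spans $W$, the vector $R_K(A)$ is a multiple of $a$. Now divide by $|\eta|$ and let $\eta\to0$ from each side. This gives $0\le a\cdot R_K(A)\le\mu(A)$.
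\end{proof}

\subsection{Polytopes}

Let $P_1,\dots,P_k$ be polytopes. Consider the normal fan of the sum of these polytopes and a cube. The relative interiors of its nonzero cones partition $\Sp$ into finitely many cells $A$. On each cell, $F(P_i,u)$ is a fixed face $P_i^A$, and this face is parallel to $A^\perp$. Moreover, $h_{P_i}=h_{P_i^A}$ on a neighborhood of $A$.

If $\mu(A)>0$, Lemma~\ref{lem:ties} shows that $s_A(K)=R_K(A)/\mu(A)$ is an additive selection on the menus parallel to $A^\perp$. If $\mu(A)=0$, it shows that $R_K(A)=0$ for those menus. By locality,
\begin{equation}\label{eq:cells}
s(P_i)=\sum_AR_{P_i^A}(A)=\sum_{A:\,\mu(A)>0}\mu(A)\,s_A(P_i^A),\qquad 1\le i\le k.
\end{equation}
This proves (2).

We prove the first sentence of (3) by induction on $n$. For $n=2$ it holds by the definition of a planar rule. Let $n\ge3$, take a cell $A$ in \eqref{eq:cells}, and pick $u\in A$. Extend $s_A$ from $A^\perp$ to an additive selection $\tilde s$ on $u^\perp$, by first maximizing in turn an orthonormal basis of the orthogonal complement of $A^\perp$ in $u^\perp$. Then $s_A(P_i^A)=\tilde s(F(P_i,u))$. By induction, $\tilde s$ agrees on these $k$ faces with a mixture of planar rules of $u^\perp$. Maximizing $u\cdot x$ and then applying a planar rule of $u^\perp$ is a planar rule of $\R^n$. Substitution in \eqref{eq:cells} completes the induction.

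For the converse, consider for each finite list of polytopes the additive selections that agree with the given function on that list. These sets are closed and have the finite intersection property. By compactness they have a common element. \qed

\section{Proof of Theorem~\ref{thm:plane}}\label{app:plane}

\subsection{Parametrization}

Let $s$ be an additive selection. Write the distribution $T$ as $w=w_1e+w_2e'$, with scalar distributions $w_1,w_2$ on the circle. We have $\nabla h_K=he+h'e'$ and $e''=-e$. Integration by parts shows that, for distributions $\mu$ and $q$, formula \eqref{eq:plane} is equivalent to
\begin{equation}\label{eq:ode}
w_1=2\mu,\qquad w_2+\mu'=\tfrac12q'''+2q' .
\end{equation}
Define $\mu$ by the first equation. Since $s(\{x\})=x$, we have $\int w\otimes e=I$, and taking traces gives $\int\mu=1$. It follows that $\int(2\mu e-\mu'e')\otimes e=I$ as well. Subtracting, $\int(w_2+\mu')\,e'\otimes e=0$. So $w_2+\mu'$ is orthogonal to $1,\cos2\theta,\sin2\theta$. By Fourier series, the second equation in \eqref{eq:ode} has a solution $q$, unique modulo these three functions.

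Averaging $T$ over rotations convolves $w_1$ and $w_2$ with a smooth density. It therefore does the same to $\mu$ and $q$.

\subsection{Smooth pairs}

Suppose that $\mu$ is a smooth density of integral one, possibly signed, and that $q$ is smooth. The measure $(h+h'')\dd\theta$ is the length measure $\ell_K$, which is defined for all menus and is additive and weakly continuous. So \eqref{eq:plane} extends to a continuous additive map on $\K$. Every polygon is a sum of segments and triangles \citep[Section 3.2]{schneider}. Hence this map is a selection if and only if it is one on segments and triangles.

Let $Q(re(\theta))=r^2q(\theta)/2$, so that $\nabla Q(e)=qe+\frac12q'e'$. For a polygon, the second term of \eqref{eq:plane} is $\sum_i\nabla Q(\nu_i)$, where $\nu_i$ is the outer normal of the $i$th edge, scaled to the length of that edge.

For a unit segment with normals $\pm e(\theta)$, the first term lies on the line of the segment, and the normal component of the second is $q(\theta)-q(\theta+\pi)$. So $q$ must be $\pi$-periodic. Assume this from now on; then $\nabla Q$ is odd. Direct computation gives
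\[
E_q(\alpha,\beta)=\frac{e(\beta)\cdot\nabla Q(e(\alpha))-e(\alpha)\cdot\nabla Q(e(\beta))}{\sin(\beta-\alpha)} .
\]

Consider a vertex of a triangle. Let the scaled normals $\nu_1,\nu_2$ of its two edges have angles $\alpha<\beta<\alpha+\pi$. The third scaled normal is $-\nu$, where $\nu=\nu_1+\nu_2$ has angle $\gamma\in(\alpha,\beta)$. Every such triple of angles occurs. Twice the area of the triangle is $d=\det(\nu_1,\nu)=\det(\nu,\nu_2)$, and the barycentric coordinate of the vertex has gradient $\nu/d$. At the point \eqref{eq:plane}, this coordinate therefore equals
\[
\mu([\alpha,\beta])+\frac{\nu\cdot\bigl(\nabla Q(\nu_1)+\nabla Q(\nu_2)-\nabla Q(\nu)\bigr)}{d}
=\mu([\alpha,\beta])+E_q(\alpha,\gamma)-E_q(\gamma,\beta).
\]
Suppose this is always nonnegative. Since $E_q$ tends to zero on shrinking arcs, letting $\gamma\to\alpha$ and $\gamma\to\beta$ gives $|E_q(\alpha,\beta)|\le\mu([\alpha,\beta])$. In particular $\mu\ge0$. Conversely, this inequality on $[\alpha,\gamma]$ and on $[\gamma,\beta]$ makes the coordinate nonnegative. Segments are limits of triangles. So a smooth pair defines a selection if and only if it is admissible.

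\subsection{General pairs}

Let $(\mu,q)$ be the distributions attached to an additive selection. By Lemma~\ref{lem:avg} and the previous subsection, all their mollifications are admissible. So $\mu$ is a probability measure and $q$ is $\pi$-periodic. Also, for each $\delta$, the distribution $\alpha\mapsto E_q(\alpha,\alpha+\delta)$ is a function bounded in absolute value by $\mu([\alpha,\alpha+\delta])$.

It remains to see that $q$ is Lipschitz. The bounded function
\[
E_q(\alpha,\alpha+\tfrac\pi3)+E_q(\alpha,\alpha+\tfrac{2\pi}3)-E_q(\alpha+\tfrac\pi3,\alpha+\tfrac{2\pi}3)
\]
equals $q'(\alpha)$ plus a linear combination of translates of $q$. So if $q$ lies in the Sobolev space $H^r$ with $r\le0$, then it lies in $H^{r+1}$. Iterating gives $q\in H^1$. Thus $q$ is bounded, and hence so is $q'$.

Conversely, let $(\mu,q)$ be admissible. Its mollifications are admissible, so they define additive selections. These converge to \eqref{eq:plane} on smooth menus, and any cluster point is the required extension.

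\subsection{Continuity}

Let $s_0$ be the Steiner point, and let $\tilde m(\theta)=m(\theta)-\theta/2\pi$, a periodic function. The derivative of $\theta\mapsto\nabla h_K(e(\theta))$ is $(h+h'')e'$. Integration by parts turns \eqref{eq:plane} into
\[
s(K)=s_0(K)+\int g\dd\ell_K,\qquad g=q\,e+\bigl(\tfrac12q'-\tilde m\bigr)e' .
\]
If $q'-2m$ has a continuous version, then so does $g$. The formula then extends $s$ to a continuous additive map, which is a selection by density.

For the converse we use the planar case of the theorem of \citet{mcmullen}: every continuous, translation invariant, Minkowski additive real function on $\K$ is the integral of a continuous function against $\ell_K$. So if $s$ is continuous, then $s(K)-s_0(K)=\int\tilde g\dd\ell_K$ with $\tilde g$ continuous. The difference $g-\tilde g$ annihilates $h+h''$ for all smooth $h$. Its coordinates are therefore, almost everywhere, combinations of $\cos\theta$ and $\sin\theta$. Hence $g$ has a continuous version, and so does $q'-2m$. \qed

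\section{Other omitted proofs}

\subsection{Proof of Proposition~\ref{prop:mid}}

The $i$th coordinate of the midrange is $(h_K(e_i)-h_K(-e_i))/2$, which is continuous and additive. Let $n=2$, and translate $K$ so that its box is $[-a_1,a_1]\times[-a_2,a_2]$. Given $v$, suppose without loss of generality that $|v_1|a_1\ge|v_2|a_2$. Some $x\in K$ has $v_1x_1=|v_1|a_1$, and then $v\cdot x\ge0$. So $h_K\ge0$, that is, $0\in K$.

Consider the triangles $\conv\{0,(2,1),(1,2)\}$ and $\conv\{0,(4,2),(1,2)\}$. A lexicographic rule picks a vertex of each, and it picks $0$ from one if and only if it picks $0$ from the other. Any average of such rules therefore gives $0$ the same barycentric coordinate in both. The midranges are $(1,1)$ and $(2,1)$, for which that coordinate is $1/3$ and $1/2$.

For $n\ge3$, the coordinates of the midrange of $\conv\{e_1,e_2,e_3\}$ sum to $3/2$, so it lies outside the menu. \qed

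\subsection{Proof of Corollary~\ref{cor}}

For (1), apply Theorem~\ref{thm:general}(2) to $[0,e_i]$. We have $\xi(u)=0$ when $u_i<0$, so $\mu\{u_i<0\}=0$.

For (2), suppose that $\mu(a^\perp)>0$ for some $a\ne0$. By Fubini's theorem, there is a vector $b$, independent of $a$, with $\mu(b^\perp)=0$. Changing its sign if necessary, we have $\mu\{u\cdot a=0,\ u\cdot b<0\}>0$. Let $c(\eta)$ be the barycentric coordinate of the vertex $0$ at the point chosen from $\conv\{0,a+\eta b,b\}$. By Theorem~\ref{thm:general}(2),
\[
\mu\{u\cdot(a+\eta b)<0,\ u\cdot b<0\}\le c(\eta)\le\mu\{u\cdot(a+\eta b)\le0,\ u\cdot b<0\}.
\]
As $\eta\downarrow0$, both bounds tend to $\mu\{u\cdot a\le0,\ u\cdot b<0\}$. As $\eta\uparrow0$, both tend to $\mu\{u\cdot a<0,\ u\cdot b<0\}$. This contradicts continuity. So ties in a polytope have measure zero, and Theorem~\ref{thm:general}(2) gives the formula.

For (3), uniqueness makes $\mu$ rotation invariant, and hence uniform. Parts (1) and (2) of Theorem~\ref{thm:general} then identify $s$ with the Steiner point. \qed

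\end{document}
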